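\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\set}{\operatorname{set}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bb}[1]{[\![#1]\!]}
\newcommand{\rstr}{\:\mbox{\rule{0.1ex}{1.2ex}\rule{1.1ex}{0.1ex}}\:}

\begin{document}

\title{Integral Current Structures on Alexandrov Spaces via Degree}
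\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jaramillo, Perales, Rajan, Searle and Siffert that a closed, oriented Alexandrov space $X$ carries an integral current $T$ of weight $1$ with $\partial T=0$ and $\set(T)=X$. The boundary vanishes by the area formula and the fact that $H^n(\R^n)=0$. The proof uses no transition maps, no homology theory of currents and no codimension two estimate for the singular set.
\end{abstract}
\maketitle

\section{Introduction}

The intrinsic flat distance of Sormani and Wenger \cite{SW} compares metric spaces equipped with an integral current in the sense of Ambrosio and Kirchheim \cite{AK}. On a closed, oriented Riemannian manifold the current is given by integration, and Stokes' theorem says that its boundary is zero.

An Alexandrov space has bi-Lipschitz charts around almost every point, so integration still makes sense. However, the set missed by the charts could in principle carry a boundary, even one of infinite mass. The main question is therefore:
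\begin{center}
\emph{Why does integration over a closed, oriented Alexandrov space have no boundary?}
\end{center}
We answer it by counting preimages with signs. This gives a new proof of the following theorem, the main result of Jaramillo, Perales, Rajan, Searle and Siffert \cite{JPRSS}.

\begin{thma}
Let $(X,d)$ be a closed, oriented Alexandrov space of dimension $n$ and curvature at least $\kappa$. Then $X$ carries an $n$-dimensional integral current $T$ of weight $1$ with $\partial T=0$ and $\set(T)=X$. In particular, $(X,d,T)$ is an integral current space.
\end{thma}

The proof also shows that $T$ depends only on the orientation and that $\|T\|=\Hn$.

Li and Perales \cite{LP} proved that a non-collapsing sequence of closed Alexandrov spaces, with uniform lower curvature and upper diameter bounds and with current structures as in Theorem A, has a subsequence whose Gromov-Hausdorff and intrinsic flat limits coincide. As in \cite{JPRSS}, Theorem A supplies these structures and so has the following consequence.

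\begin{thmb}
A non-collapsing sequence of closed, oriented, $n$-dimensional Alexandrov spaces of curvature at least $\kappa$ and diameter at most $D$, equipped with the currents of Theorem A, has a subsequence with the same limit space in the Gromov-Hausdorff and intrinsic flat senses.
\end{thmb}

There are two earlier approaches to Theorem A. In \cite{JPRSS}, an oriented atlas is built by estimating the transition maps between strainer charts. The resulting current is then identified with a cycle provided by Mitsuishi's comparison of singular homology with the homology of integral currents \cite{M1,M2}, which rests on local Lipschitz contractibility.

The second approach comes from the theory of non-collapsed RCD spaces, a class that contains Alexandrov spaces; see Brena, Bru\`e and Pigati \cite{BBP} and Cavallucci, Marti, Mondino and Perales \cite{CMMP}. In \cite{CMMP}, currents without boundary are constructed on disks by degree theory and glued over the manifold part. The result is extended to the whole space, and its boundary vanishes because it is supported in an $\mathcal H^{n-1}$-null set. Even with strainer charts at hand, this route needs the agreement of the local currents on overlaps, a bound on the singular set in codimension one, and a removability theorem for boundaries of currents.

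We need none of these steps. We cut the charts into disjoint pieces, add the corresponding integrals, and observe that the sum is
\begin{equation}\label{formula}
T(f,\pi)=\int_{\R^n}\ \sum_{x\in\pi^{-1}(y)}f(x)\ind(\pi,x)\,dy,
\end{equation}
where $\ind(\pi,x)$ is the local degree at $x$ of the Lipschitz map $\pi\colon X\to\R^n$. When $f=1$, the integrand is the degree of $\pi$, which is zero. The singular set enters only through the fact that it has measure zero, so that almost every fibre misses it.

The idea of proving $\partial T=0$ by summing local degrees over fibres is not ours. Basso, Marti and Wenger \cite{BMW} used it for metric spaces homeomorphic to a closed manifold, and theirs is the argument closest to the one below; see also \cite{MS}. Signed counting of fibres is classical for Lipschitz maps \cite[4.1.26]{F}, and Storm \cite{St} applied it to maps from Alexandrov spaces into closed manifolds. The theorem of \cite{BMW} does not cover Alexandrov spaces, which need not even be homology manifolds, as the suspension of $\mathbb{CP}^2$ shows. Our contribution is to run the degree argument on the singular space itself, directly from the definition of orientability in \cite{JPRSS}, so that no extension across the singular set is required.

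\subsection*{Organization}
Section \ref{prelim} states the standard results that we use. In Section \ref{degree} we define the degree and use it to orient charts, one at a time. Theorem A is proved in Section \ref{main}.

\section{Preliminaries}\label{prelim}

A $0$-dimensional Alexandrov space is a point, for which a Dirac mass proves Theorem A. From now on $n\geq1$. The Hausdorff measure $\Hn$ is normalized to equal Lebesgue measure on $\R^n$. An $L$-Lipschitz map increases it by a factor of at most $L^n$.

\subsection{Lipschitz Maps in Euclidean Space}

We use Rademacher's theorem and the area formula in the following form.

\begin{theorem}[{\cite[3.1.6, 3.2.5]{F}}]\label{area}
Let $B\subset\R^n$ be an open ball and let $g\colon B\to\R^n$ be Lipschitz. Then $g$ is differentiable almost everywhere, and for every bounded measurable $h\colon B\to\R$,
\[
\int_B h\,|\det Dg|=\int_{\R^n}\ \sum_{a\in g^{-1}(y)}h(a)\,dy.
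\]
\end{theorem}

Taking for $h$ the indicator function of the set where $Dg$ does not exist or is not invertible, we see that $g$ maps this set to a null set.

\subsection{Alexandrov Spaces}

An Alexandrov space is \emph{closed} if it is compact and has no boundary. All the geometry we need is contained in the next theorem.

\begin{theorem}\label{alex}
Let $X$ be a compact, $n$-dimensional Alexandrov space of curvature at least $\kappa$.
\begin{enumerate}
\item For every $L>1$, $\Hn$-almost every point of $X$ has an open neighborhood that is $L$-bi-Lipschitz homeomorphic to an open subset of $\R^n$.
\item We have $0<\Hn(X)<\infty$, and there is $c>0$ such that $\Hn(B_r(x))\geq cr^n$ for all $x\in X$ and $0<r\leq\diam X$.
\end{enumerate}
\end{theorem}

Part (1) holds because almost every point is regular \cite[Theorem A]{OS} and regular points have such neighborhoods \cite[Theorem 10.9.16]{BBI}; see also \cite[\S\S9--10]{BGP}. Part (2) is the usual consequence of the Bishop and Bishop-Gromov inequalities \cite[\S10.6]{BBI}.

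\begin{definition}[\bf Orientation]\label{orientation}
A closed, $n$-dimensional Alexandrov space $X$ is \emph{orientable} if $H^n(X)\cong\Z$ and the natural map $H^n(X,X\setminus\{x\})\to H^n(X)$ is an isomorphism for every $x\in X$. An \emph{orientation} is a choice of identification $H^n(X)=\Z$.
\end{definition}

Here and below, cohomology is singular with integer coefficients. This is the definition adopted in \cite[\S3.1]{JPRSS}. It is equivalent to the other usual definitions, including orientability of the manifold part, by \cite{HS} and \cite[Theorem 1.8]{M2}. Our proof does not use these equivalences.

\subsection{Integral Current Spaces}

We follow \cite{AK,SW}. Let $X$ be a compact metric space, and let $\mathcal D^n(X)$ be the set of pairs $(f,\pi)$ of Lipschitz maps $f\colon X\to\R$ and $\pi=(\pi_1,\dots,\pi_n)\colon X\to\R^n$.

\begin{definition}[\bf Current]
An \emph{$n$-dimensional current} is a function $T\colon\mathcal D^n(X)\to\R$, multilinear in $f,\pi_1,\dots,\pi_n$, with three properties. It vanishes when some $\pi_j$ is constant on a neighborhood of $\{f\neq0\}$. It is continuous under pointwise convergence of $\pi$ with bounded Lipschitz constants. Finally, for some finite Borel measure $\mu$,
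\begin{equation}\label{massineq}
|T(f,\pi)|\leq\prod_{j=1}^n\Lip(\pi_j)\int_X|f|\,d\mu\qquad\text{for all }(f,\pi)\in\mathcal D^n(X).
\end{equation}
The least such $\mu$ is the \emph{mass measure} $\|T\|$, and $\mass(T)=\|T\|(X)$.
\end{definition}

By density in $L^1(\|T\|)$, a current extends to bounded Borel functions $f$, and \eqref{massineq} persists. If $\sum_i\mass(T_i)<\infty$, then $\sum_iT_i$ is a current with $\|\sum_iT_i\|\leq\sum_i\|T_i\|$, since the series converges uniformly on pairs $(f,\pi)$ with $\sup|f|$ and $\Lip(\pi)$ bounded. If $B\subset\R^n$ is an open ball, $\varphi\colon B\to X$ is Lipschitz and $A\subset B$ is Borel, then
\[
\varphi_\#\bb{A}(f,\pi)=\int_A(f\circ\varphi)\det D(\pi\circ\varphi)
\]
is a current \cite[Definition 2.4, Example 3.2]{AK}.

\begin{definition}[\bf Integral Current Space]\label{ics}
A current $T$ is \emph{integer rectifiable of weight $1$} if
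\[
T=\sum_i\varphi_{i\#}\bb{A_i}\qquad\text{and}\qquad\mass(T)=\sum_i\mass(\varphi_{i\#}\bb{A_i})
\]
for countably many bounded Borel sets $A_i\subset\R^n$ and bi-Lipschitz maps $\varphi_i$ whose images $\varphi_i(A_i)$ are pairwise disjoint. Such a current is \emph{integral} if its \emph{boundary}
\[
\partial T(\pi_1,\dots,\pi_n)=T(1,\pi_1,\dots,\pi_n)
\]
is an $(n-1)$-dimensional current. In that case $(X,d,T)$ is an \emph{integral current space} if $X$ equals
\[
\set(T)=\Big\{x\in X:\ \liminf_{r\to0}r^{-n}\|T\|(B_r(x))>0\Big\}.
\]
\end{definition}

\section{Orientation of Charts Via Degree}\label{degree}

For the rest of the paper, $X$ is as in Theorem A. In this section we check that the classical construction of the degree (cf.\ \cite[VIII.4]{D}) works for maps from $X$ to $\R^n$. Fix a generator $o$ of $H^n(\R^n,\R^n\setminus\{0\})\cong\Z$.

\begin{definition}[\bf Degree and Index]
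Let $U\subset X$ be open, and let $g\colon U\to\R^n$ be continuous with all its zeros in a compact set $K\subset U$. The \emph{degree} $\deg(g,U)$ is the image of $o$ under
\begin{equation}\label{degdef}
H^n(\R^n,\R^n\setminus\{0\})\xrightarrow{\ g^*\ }H^n(U,U\setminus K)\cong H^n(X,X\setminus K)\longrightarrow H^n(X)=\Z,
\end{equation}
where the middle isomorphism is excision. By naturality, the degree does not depend on $K$, and it does not change when $U$ is replaced by a smaller open neighborhood of $g^{-1}(0)$.

If $\pi\colon X\to\R^n$ is continuous and $x$ is isolated in the fibre $\pi^{-1}(\pi(x))$, the \emph{index} of $\pi$ at $x$ is $\ind(\pi,x)=\deg(\pi-\pi(x),U)$, where $U$ is any open set meeting that fibre exactly in $x$.
\end{definition}

Three properties can be read off from \eqref{degdef}.
\begin{enumerate}
\item[(D1)] The degree is constant along a homotopy $g_t$ whose zeros all lie in one compact set $K\subset U$. Indeed, $g_t$ is a homotopy of maps of pairs $(U,U\setminus K)\to(\R^n,\R^n\setminus\{0\})$.
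\item[(D2)] If $M$ is an invertible matrix, then $\deg(Mg,U)=\sgn(\det M)\deg(g,U)$, because $M^*o=\sgn(\det M)\,o$.
\item[(D3)] If $g$ is a homeomorphism onto an open neighborhood of $0$, then $\deg(g,U)=\pm1$. Indeed, for the one-point set $K=g^{-1}(0)$, the first map in \eqref{degdef} is an isomorphism by excision, and the last is one by Definition \ref{orientation}.
\end{enumerate}

The next lemma will take the place of Stokes' theorem.

\begin{lemma}\label{sumzero}
If $\pi\colon X\to\R^n$ is continuous and $\pi^{-1}(y)$ is finite, then $\sum_{x\in\pi^{-1}(y)}\ind(\pi,x)=0$.
\end{lemma}

\begin{proof}
Put $g=\pi-y$ and $K=\pi^{-1}(y)$. Excising to disjoint neighborhoods of the points of $K$ shows that the natural map
\[
\bigoplus_{x\in K}H^n(X,X\setminus\{x\})\longrightarrow H^n(X,X\setminus K)
\]
is an isomorphism, and that the component of $g^*o$ at $x$ is the class used to define $\ind(\pi,x)$. Mapping to $H^n(X)$, we find that the indices add up to $\deg(g,X)$. But $g$ is defined on all of $X$, so for $U=X$ the map \eqref{degdef} factors through $H^n(\R^n)=0$.
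\end{proof}

\begin{definition}[\bf Positive Chart]
A \emph{chart} is a homeomorphism $\varphi\colon B\to U$ from an open ball $B\subset\R^n$ centered at $0$ onto an open set $U\subset X$. It is \emph{positive} if $\deg(\varphi^{-1}-a,U)=1$ for every $a\in B$.
\end{definition}

\begin{lemma}\label{charts}
Let $\varphi\colon B\to U$ be a chart.
\begin{enumerate}
\item Either $\varphi$ is positive, or it becomes positive after precomposition with a linear reflection.
\item Suppose that $\varphi$ is positive, that $\pi\colon X\to\R^n$ is continuous, and that $\pi\circ\varphi$ has an invertible derivative $M$ at $a\in B$. Then $x=\varphi(a)$ is isolated in its fibre and $\ind(\pi,x)=\sgn\det M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (D3), $\deg(\varphi^{-1}-a,U)=\pm1$. As $a$ moves along a segment in $B$, the zero of $\varphi^{-1}-a$ stays in the compact image of that segment. So by (D1) the sign does not depend on $a$. By (D2), a reflection reverses it. This proves Part (1).

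For Part (2), choose an open ball $B'\subset B$ around $a$ such that
\[
|\pi(\varphi(z))-\pi(x)-M(z-a)|<|M(z-a)|\qquad\text{for all }z\in B'\setminus\{a\}.
\]
On $\varphi(B')$, the straight-line homotopy from $\pi-\pi(x)$ to $M(\varphi^{-1}-a)$ then vanishes only at $x$. Hence $x$ is isolated in its fibre, and (D1) and (D2) give $\ind(\pi,x)=\sgn\det M$.
\end{proof}

\section{The proof of Theorem A}\label{main}

We first construct an integer rectifiable current $T$ of weight $1$. We then prove \eqref{formula}, and deduce that $\partial T=0$ and $\set(T)=X$.

\subsection{Construction of the current}

Fix $L>1$. By Theorem \ref{alex}(1), Lemma \ref{charts}(1) and the second countability of $X$, there are countably many positive $L$-bi-Lipschitz charts $\varphi_i\colon B_i\to U_i$ whose images cover $\Hn$-almost all of $X$. Put
\[
E_i=U_i\setminus\bigcup_{j<i}U_j,\qquad A_i=\varphi_i^{-1}(E_i),\qquad T_i=\varphi_{i\#}\bb{A_i}.
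\]
The Borel sets $E_i$ are pairwise disjoint and cover almost all of $X$.

\begin{lemma}\label{rectifiable}
The sum $T=\sum_iT_i$ is an integer rectifiable current of weight $1$, and
\[
L^{-2n}\Hn\leq\|T\|\leq L^{2n}\Hn.
\]
\end{lemma}

\begin{proof}
Hadamard's inequality gives $|\det D(\pi\circ\varphi_i)|\leq L^n\prod_j\Lip(\pi_j)$ almost everywhere. Since $\varphi_i^{-1}$ is $L$-Lipschitz, it follows that $\|T_i\|\leq L^{2n}\Hn\rstr E_i$. As $\Hn(X)<\infty$, the sum $T$ is a current and $\|T\|\leq L^{2n}\Hn$. Both sides of
\begin{equation}\label{Tdef}
T(f,\pi)=\sum_i\int_{A_i}(f\circ\varphi_i)\det D(\pi\circ\varphi_i)
\end{equation}
are continuous in $f$ for the $L^1(\Hn)$ norm, so this identity holds for all bounded Borel $f$. In particular $T_i(f,\pi)=T(f1_{E_i},\pi)$, which gives $\|T_i\|\leq\|T\|\rstr E_i$. Thus $\sum_i\mass(T_i)\leq\mass(T)$. The opposite inequality is the triangle inequality, so $T$ is integer rectifiable of weight $1$.

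For the lower bound, fix $i$ and extend each component of $\varphi_i^{-1}$ to an $L$-Lipschitz function on $X$. This gives $u\colon X\to\R^n$ with $u\circ\varphi_i=\mathrm{id}$. For every Borel set $E\subset E_i$, \eqref{Tdef} and \eqref{massineq} yield
\[
L^{-n}\Hn(E)\leq\Hn(\varphi_i^{-1}(E))=T(1_E,u)\leq L^n\|T\|(E).
\]
Summing over $i$ completes the proof.
\end{proof}

\subsection{The boundary and the canonical set}

\begin{theorem}\label{count}
Let $(f,\pi)\in\mathcal D^n(X)$. Then $\pi^{-1}(y)$ is finite for almost every $y\in\R^n$, and
\[
T(f,\pi)=\int_{\R^n}\ \sum_{x\in\pi^{-1}(y)}f(x)\ind(\pi,x)\,dy.
\]
\end{theorem}

\begin{proof}
Put $g_i=\pi\circ\varphi_i$, and let $G_i$ be the set of points of $A_i$ at which $g_i$ has an invertible derivative. The set
\[
N=\pi\Big(X\setminus\bigcup_iE_i\Big)\cup\bigcup_ig_i(A_i\setminus G_i)
\]
is null. Its first part is a Lipschitz image of an $\Hn$-null set, and the other parts are null by Theorem \ref{area}.

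Let $y\notin N$. Every $x\in\pi^{-1}(y)$ equals $\varphi_i(a)$ for exactly one index $i$ and one point $a\in G_i$. By Lemma \ref{charts}(2), $x$ is isolated in $\pi^{-1}(y)$ and $\ind(\pi,x)=\sgn\det Dg_i(a)$. Being compact and discrete, $\pi^{-1}(y)$ is finite.

Theorem \ref{area}, applied to $g_i$ with $h=1_{G_i}(f\circ\varphi_i)\sgn\det Dg_i$, now gives
\[
T_i(f,\pi)=\int_{\R^n\setminus N}\ \sum_{x\in E_i\cap\pi^{-1}(y)}f(x)\ind(\pi,x)\,dy.
\]
It remains to sum over $i$. The sum may be taken inside the integral because, again by Theorem \ref{area},
\[
\sum_i\int_{\R^n\setminus N}\#\big(E_i\cap\pi^{-1}(y)\big)\,dy=\sum_i\int_{A_i}|\det Dg_i|\leq L^{2n}\prod_{j=1}^n\Lip(\pi_j)\,\Hn(X)<\infty.\qedhere
\]
\end{proof}

\begin{corollary}\label{final}
The current $T$ satisfies $\partial T=0$ and $\set(T)=X$.
\end{corollary}

\begin{proof}
For $f=1$, the integrand in Theorem \ref{count} vanishes almost everywhere by Lemma \ref{sumzero}. So $T(1,\pi)=0$ for every Lipschitz $\pi$, that is, $\partial T=0$. By Lemma \ref{rectifiable} and Theorem \ref{alex}(2), $\|T\|(B_r(x))\geq L^{-2n}cr^n$ for all $x\in X$ and $0<r\leq\diam X$. Hence $\set(T)=X$.
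\end{proof}

Since the zero functional is a current, $T$ is integral. Lemma \ref{rectifiable} and Corollary \ref{final} therefore prove Theorem A.

\begin{remark}
The formula in Theorem \ref{count} involves neither the charts nor $L$. So, with $o$ fixed, $T$ depends only on the orientation, and it changes sign when the orientation is reversed. Letting $L\to1$ in Lemma \ref{rectifiable} then gives $\|T\|=\Hn$.
\end{remark}

\end{document}
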